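\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\vk}{\mathbf{k}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\vJ}{\mathbf{J}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Single quasiparticle branch and universal thermal energy of the finite-temperature Bose polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Single branch and universal thermal energy of the Bose polaron}
\institute{}

\abstract{
Mobile Bose polarons are studied at finite temperatures in two and three dimensions, without truncating the number of bath excitations. For a two-channel impurity in a gas of Bogoliubov phonons, it is proved at any coupling and mass ratio that the whole weight of the ground-state quasiparticle stays within a window $o(T)$ of its zero-temperature energy. This excludes the predicted splitting into two branches at low temperatures. For the fully interacting gas, an exact bound on the spectral weight below the impurity's free energy is proved at all temperatures. Polaron energies are then obtained from low-energy effective theory. The quasiparticle shifts as $T^{d+1}$, with a coefficient fixed by ground-state properties. For a strongly dressed polaron in a dilute gas, the thermal energy is found to be a universal function, independent of the coupling and of the impurity's mass. Above the phonon regime it tends to $-3T/4$ in three dimensions and to $-T$ in two.
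}

\begin{document}

\maketitle

\section{Introduction}

A particle moving through a quantum medium dresses itself with excitations and forms a polaron~\cite{landau}. Ultracold atoms allow this dressing to be tuned from weak to resonant coupling, and Bose polarons have now been observed in condensates~\cite{jorgensen,hu}, near the superfluid transition~\cite{yan}, and in thermal gases~\cite{etrych}.

How the strongly coupled Bose polaron responds to heating remains unsettled. An extended ladder approximation predicts that it splits into two quasiparticles, separated in proportion to the square root of the thermal depletion~\cite{guenther}. The same scheme has recently produced split branches in finite two-dimensional gases~\cite{velasco}. Variational calculations give one more branch for each hole excitation retained, which led Field \emph{et al.} to argue for a single broad peak~\cite{field}. Coherent-state ans\"atze have also been applied~\cite{dzsotjan}. However, controlled spectra are essentially restricted to weak coupling~\cite{levinsen,pastukhov} or to a static impurity in an ideal gas~\cite{drescher}.

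Isaule addressed this problem with the functional renormalisation group (FRG) in two and three dimensions~\cite{isaule}. Within a derivative expansion, that work found two branches in the superfluid phase, and a ground-state energy that falls almost linearly with the temperature in three dimensions. In contrast, Monte-Carlo (MC) simulations give an energy that rises~\cite{pascual}. Therefore, both the number of branches and the sign of the thermal shift are in dispute.

In this letter, both questions are examined at strong coupling. It is first proved that the ground-state polaron does not split at low temperatures in a gas of Bogoliubov phonons, and that the free energy sets an exact spectral edge in any bath. The polaron energies of the interacting gas are then derived. These last results are asymptotic expansions within effective theory rather than mathematical theorems, and their assumptions are stated where they enter.

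\section{Model}
\label{sec:model}

We consider exactly one impurity, with position $\vR$ and momentum $\vP$, in a $d$-dimensional repulsive Bose gas of volume $V$. The impurity is either an atom $|I\rangle$ or a closed-channel dimer $|\phi\rangle$. The two-channel Hamiltonian~\cite{rath,field,isaule} reads
\begin{equation}
H=H_B+\frac{\vP^2}{2M_\sigma}+\nu_\phi n_\phi+h\left[\psi_B(\vR)\sigma^\dag+\text{h.c.}\right]\,,
\label{sec:model;eq:H}
\end{equation}
where $\sigma^\dag=|\phi\rangle\langle I|$, $n_\phi=\sigma^\dag\sigma$, and $\hbar=k_B=1$. The mass $M_\sigma$ equals $M_I$ for the atom and $M_\phi=M_B+M_I$ for the dimer. The bath Hamiltonian $H_B$ includes the chemical potential $\mu_B>0$, and the boson momenta in the coupling are cut off at a scale $\Lambda$. The masses, the detuning $\nu_\phi$, and the finite values of $h$ and $\Lambda$ are arbitrary, so resonant interactions are included.

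The zero-momentum spectral function, normalised to one, is defined by
\begin{multline}
\int d\omega\, A_T(\omega)e^{-i\omega t}\\
=\tr_B\left[\rho_B\,e^{iH_Bt}\langle I,\vP=0|e^{-iHt}|I,\vP=0\rangle\right],
\label{sec:model;eq:A}
\end{multline}
where $\rho_B=e^{-\beta H_B}/\mathcal{Z}_B$ and $\beta=1/T$. The free energy $\Delta F$ and the energy $\Delta E$ of the polaron, both relative to a free impurity, follow from
\begin{equation}
\frac{\tr e^{-\beta H}}{\mathcal{Z}_B}=\frac{V}{\lambda^d}e^{-\beta\Delta F}\,,\qquad
\Delta E=\frac{\partial(\beta\Delta F)}{\partial\beta}\bigg|_n\,,
\label{sec:model;eq:F}
\end{equation}
where $\lambda=(2\pi/M_IT)^{1/2}$ and $n$ is the bath's density. These must be distinguished from the position $E_p(T)$ of the quasiparticle peak. At $T=0$, all three reduce to the ground-state energy $E_0$.

To count the branches, the bath is described by Bogoliubov quasiparticles, as in Refs.~\cite{guenther,field}. Thus, $H_B=\sum_\vk\omega_kb^\dag_\vk b_\vk$, with $\omega_k^2=\epsilon_k(\epsilon_k+2\mu_B)$, $\epsilon_k=k^2/2M_B$, and sound velocity $c$. In three dimensions the field is
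\begin{equation}
\psi_B=\sqrt{n_0}+\psi_1+i\psi_2\,,
\label{sec:model;eq:Bog}
\end{equation}
where $n_0$ is the condensate density and
\begin{align}
\psi_1&=\frac{1}{2\sqrt{V}}\sum_\vk\sqrt{\frac{\epsilon_k}{\omega_k}}\left(b_\vk e^{i\vk\cdot\vr}+\text{h.c.}\right),\nonumber\\
\psi_2&=\frac{1}{2i\sqrt{V}}\sum_\vk\sqrt{\frac{\omega_k}{\epsilon_k}}\left(b_\vk e^{i\vk\cdot\vr}-\text{h.c.}\right).
\label{sec:model;eq:quad}
\end{align}
In two dimensions $\psi_2$ has an infinite thermal variance. Following Popov~\cite{popov}, its slow part is then treated as a phase,
\begin{equation}
\psi_B=e^{i\theta/2}\left(\sqrt{n_0}+\psi_1+i\psi_2^>\right)e^{i\theta/2}\,,\quad
\theta=\frac{\psi_2^<}{\sqrt{n_0}}\,,
\label{sec:model;eq:Popov}
\end{equation}
where $<$ and $>$ denote momenta below and above an arbitrary fixed scale. This form can be used for both $d=2$ and $d=3$. The parameters $\mu_B$ and $n_0$ are held fixed as $T$ varies. No further approximation is made in counting the branches.

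\section{Thermal-field approach}
\label{sec:TF}

A thermal state of the phonons is a Gaussian mixture of coherent states~\cite{glauber}, a fact used for Bose polarons in Ref.~\cite{dzsotjan}. In the interaction picture, Eq.~(\ref{sec:model;eq:A}) is therefore a vacuum amplitude with $b_\vk\to b_\vk+z_\vk$, averaged over classical amplitudes with $\langle|z_\vk|^2\rangle=f(\omega_k)$. Here $f$ is the Bose function, and each amplitude evolves as $z_\vk e^{-i\omega_kt}$. The corresponding classical parts of $\psi_1$ and $\psi_2$ are denoted by $z_1$ and $z_2$.

We absorb the average into the scalar product, so that states are functions of $z$ with values in the zero-temperature Hilbert space. The Gaussian distribution is stationary and homogeneous. Hence, the generators $K=-i\partial_t$ and $\vQ=i\nabla$, which translate the classical field in time and space, are Hermitian. The total momentum $\vP+\vP_B+\vQ$ is conserved and vanishes, where $\vP_B=\sum_\vk\vk\,b^\dag_\vk b_\vk$. In the impurity's frame~\cite{llp}, the right-hand side of Eq.~(\ref{sec:model;eq:A}) then becomes $\langle\Omega|e^{-iLt}|\Omega\rangle$, with
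\begin{multline}
L=H_B+K+\frac{(\vP_B+\vQ)^2}{2M_\sigma}+\nu_\phi n_\phi\\
+h\left[\psi_B(0)\big|_{b\to b+z}\,\sigma^\dag+\text{h.c.}\right].
\label{sec:TF;eq:L}
\end{multline}
The state $\Omega$ is the atom in the phonon vacuum, taken independent of $z$. Thus, $A_T$ is the spectral distribution of $L$ in $\Omega$. The thermodynamic limit is understood from here on.

Dropping $z$, $K$, and $\vQ$ gives the zero-temperature Hamiltonian $H_0$. Because of the cutoff and the finiteness of $\int_\vk\epsilon_k^{-1}$ over the modes in $\psi_2$ (or $\psi_2^>$), the sum of $H_B$ and the coupling is bounded below. Therefore, the velocity $\vJ=\vP_B/M_\sigma$ obeys
\begin{equation}
\vJ^2\leq C(H_0-E_0+1)\,,
\label{sec:TF;eq:J}
\end{equation}
where $C$ denotes constants independent of $T$, and $\int_\vk=\int d^dk/(2\pi)^d$.

The temperature enters only through the size of the classical fields,
\begin{equation}
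\|z_1\|^2=\frac12\int_\vk\frac{\epsilon_k}{\omega_k}f(\omega_k)\,,\quad
\|z_2\|^2=\frac12\int_\vk\frac{\omega_k}{\epsilon_k}f(\omega_k)\,.
\end{equation}
For $T\ll\mu_B$ the thermal momenta are of order $T/c$, and each derivative of a field costs one power of $T$. This gives
\begin{equation}
\|z_1\|,\ \|Kz_2\|,\ \|\vQ z_2\|=O(T^{(d+1)/2})\,,
\label{sec:TF;eq:norms}
\end{equation}
while $\|z_2\|=O(T)$ for $d=3$, and $\|z_2^>\|$ is exponentially small. Since the fields are Gaussian, the norm of a product is bounded by a constant times the product of the norms.

Finally, let $W_T(\delta)$ be the weight of $A_T$ within a distance $\delta$ of $E_0$, and let $\Pi$ be the corresponding spectral projector of $L$. For any state $\Xi$ one has $|\langle\Omega|\Xi\rangle|\leq\|\Pi\Omega\|\,\|\Xi\|+\|(1-\Pi)\Xi\|$. Consequently,
\begin{equation}
\sqrt{W_T(\delta)}\geq\frac{|\langle\Omega|\Xi\rangle|-\gamma_T/\delta}{\|\Xi\|}\,,\quad
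\gamma_T=\|(L-E_0)\Xi\|\,.
\label{sec:TF;eq:W}
\end{equation}
One approximate eigenstate of $L$ is thus enough to confine the spectral weight.

\section{Quasiparticles and spectral weight}
\label{sec:qp}

We assume only that the quasiparticle whose fate is in question exists. That is, $H_0$ has a non-degenerate ground state $\Psi$, with energy $E_0$ and residue $Z=|\langle\Omega|\Psi\rangle|^2>0$. The first result of this work is that
\begin{equation}
\lim_{T\to0}W_T(\delta)=Z\quad\text{whenever}\quad \delta\to0\,,\ \ \frac{\gamma_T}{\delta}\to0\,,
\label{sec:qp;eq:main}
\end{equation}
where
\begin{equation}
\gamma_T=
\begin{cases}
o(T) & :\text{Eq.~(\ref{sec:model;eq:Bog})},\ d=3\\[3pt]
O(T^{(d+1)/2}) & :\text{Eq.~(\ref{sec:model;eq:Popov})},\ d=2,3
\end{cases}\,.
\label{sec:qp;eq:gamma}
\end{equation}

To prove this for the Bogoliubov field (\ref{sec:model;eq:Bog}), we write
\begin{equation}
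L=H_0+K+\vQ\cdot\vJ+\frac{\vQ^2}{2M_\sigma}+h(z_1\sigma_x+z_2\sigma_y)\,,
\label{sec:qp;eq:LBog}
\end{equation}
with $\sigma_x=\sigma^\dag+\sigma$ and $\sigma_y=i(\sigma^\dag-\sigma)$. The choice $\Xi=\Psi$ only gives $\gamma_T=O(T)$, because of the term $z_2\sigma_y$. However, time reversal, the antiunitary map $b_\vk\to b_{-\vk}$, leaves $H_0$ invariant and reverses $\sigma_y$. Hence $\langle\Psi|\sigma_y|\Psi\rangle=0$, and this term can be removed as in the adiabatic theorem without a gap~\cite{avron}. We take
\begin{equation}
\Xi=\Psi-hz_2Y\,,\qquad Y=(H_0-E_0+T)^{-1}\sigma_y\Psi\,.
\end{equation}
If $d\nu(x)$ is the spectral distribution of $H_0-E_0\geq0$ in the state $\sigma_y\Psi$, then
\begin{equation}
\eta_T^2\equiv T^2\|Y\|^2=\int d\nu(x)\frac{T^2}{(x+T)^2}\,.
\end{equation}
As $T\to0$, this tends by dominated convergence to the weight at $x=0$, which is $|\langle\Psi|\sigma_y|\Psi\rangle|^2=0$.

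Using $(H_0-E_0)Y=\sigma_y\Psi-TY$, one obtains
\begin{align}
(L-E_0)\Xi=\;&hz_1\sigma_x\Psi+hTz_2Y-h^2z_2(z_1\sigma_x+z_2\sigma_y)Y\nonumber\\
&-h\left[(Kz_2)+(\vQ z_2)\cdot\vJ+\frac{(\vQ^2z_2)}{2M_\sigma}\right]Y\,.
\end{align}
Moreover, $\langle Y|H_0-E_0|Y\rangle\leq\|Y\|$, so Eq.~(\ref{sec:TF;eq:J}) gives $\|\vJ Y\|\leq C(1+\|Y\|)$. By Eq.~(\ref{sec:TF;eq:norms}), every term has a norm of at most $CT^2(1+\|Y\|)$. Therefore,
\begin{equation}
\gamma_T\leq CT(T+\eta_T)=o(T)\,.
\end{equation}
Because $z_2$ has zero mean, $|\langle\Omega|\Xi\rangle|=\sqrt Z$ and $\|\Xi\|^2=1+O(\eta_T^2)$. Note that if the static susceptibility $\int d\nu(x)/x$ is finite, then $T^2/(x+T)^2\leq T/4x$ improves the estimate to $\gamma_T=O(T^{3/2})$.

For the Popov field (\ref{sec:model;eq:Popov}), the shift $b\to b+z$ gives $\psi_B\to e^{i\vartheta}[\psi_B+e^{i\theta}(z_1+iz_2^>)]$, where $\vartheta=z_2^</\sqrt{n_0}$. The classical phase is removed by the unitary $U=e^{i\vartheta n_\phi}$, which leaves $\Omega$ unchanged. On any $z$-independent state,
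\begin{align}
U^\dag LU-H_0=\;&n_\phi\left[\dot\vartheta-\nabla\vartheta\cdot\vJ+\frac{(\nabla\vartheta)^2-i\nabla^2\vartheta}{2M_\phi}\right]\nonumber\\
&+h\left[e^{i\theta}(z_1+iz_2^>)\sigma^\dag+\text{h.c.}\right].
\label{sec:qp;eq:LPopov}
\end{align}
Only derivatives of $\vartheta$ remain, so no infrared cutoff is needed for $d=2$. Taking $\Xi=U\Psi$, Eqs.~(\ref{sec:TF;eq:J}) and (\ref{sec:TF;eq:norms}) give $\gamma_T=O(T^{(d+1)/2})$, with $\|\Xi\|=1$ and $|\langle\Omega|\Xi\rangle|=\sqrt Z$.

In both cases, Eq.~(\ref{sec:TF;eq:W}) shows that $\liminf W_T(\delta)\geq Z$. For the opposite inequality, note that $e^{-iH_0s}\Omega$ is independent of $z$ and has a fixed finite energy. The perturbations in Eqs.~(\ref{sec:qp;eq:LBog}) and (\ref{sec:qp;eq:LPopov}) act on it with a norm of at most $CT$. By Duhamel's formula, Eq.~(\ref{sec:model;eq:A}) then differs from its zero-temperature value by at most $CT|t|$. Hence $A_T$ converges weakly to $A_0$, and a shrinking window around $E_0$ cannot collect more than $Z$. This completes the proof.

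Equation~(\ref{sec:qp;eq:main}) implies that a branch which emerges from $E_0$ at a distance proportional to $T$, or to any smaller power of $T$, carries no weight as $T\to0$. This excludes two branches of weight $Z/2$ separated by the square root of the depletion~\cite{guenther}. It also excludes a quasiparticle whose energy falls linearly from $T=0$, as the FRG results suggest~\cite{isaule}. The physical reason is that the thermal depletion $\|z_1\|^2+\|z_2\|^2\propto T^2$ consists almost entirely of phase fluctuations, and a slowly varying phase does not shift the polaron at first order.

It is important to stress that the constants are not uniform as $\mu_B\to0$. The result concerns the phonon regime, and it does not contradict the broad peak expected in an ideal gas~\cite{field}.

To go beyond this regime, we now restore the fully interacting $H_B$. The second result is that, at any temperature and coupling,
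\begin{equation}
\int d\omega\,A_T(\omega)\,e^{-\beta(\omega-\Delta F)}\leq1\,.
\label{sec:qp;eq:edge}
\end{equation}
Detailed balance gives a related identity after summing over all impurity momenta~\cite{liu}. The point of Eq.~(\ref{sec:qp;eq:edge}) is that it holds at fixed momentum.

The proof uses Davies' method of imaginary boosts~\cite{davies}. We add a twist $\vq$ to $\vP$ in the periodic box, and average Eq.~(\ref{sec:model;eq:F}) over the Brillouin zone of $\vq$. This lets the impurity move through all of space and is immaterial in the thermodynamic limit. Setting $t=-i\beta$ in Eq.~(\ref{sec:model;eq:A}) gives $\int d\omega A_Te^{-\beta\omega}=\int d^dr\,\mathcal{G}(\vr)$, where
\begin{equation}
\mathcal{G}(\vr)=\frac{1}{V\mathcal{Z}_B}\left\langle\tr\left[e^{-\beta H(\vq)}e^{i(\vP+\vq)\cdot\vr}\,|I\rangle\langle I|\right]\right\rangle_\vq\,.
\end{equation}
The trace is analytic and periodic in $\vq$, so the average is unchanged by $\vq\to\vq+i\va$. The Hermitian part of $H(\vq+i\va)$ is $H(\vq)-\va^2/2M_\sigma$, which is at least $H(\vq)-\va^2/2M_I$. Furthermore, for Hermitian $X_1$ and $X_2$, the Trotter formula and H\"older's inequality bound the trace norm of $e^{-X_1-iX_2}$ by $\tr e^{-X_1}$. Thus,
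\begin{equation}
|\mathcal{G}(\vr)|\leq\lambda^{-d}e^{-\beta\Delta F}\,e^{-\va\cdot\vr+\beta\va^2/2M_I}\,.
\end{equation}
Choosing $\va=M_IT\vr$ turns the last factor into $e^{-M_ITr^2/2}$, whose integral is $\lambda^d$. This proves Eq.~(\ref{sec:qp;eq:edge}), which is saturated by a free impurity.

As a consequence, if the spectrum has weight $Z'$ at or below an energy $E'$, then
\begin{equation}
E'\geq\Delta F-T\ln(1/Z')\,.
\label{sec:qp;eq:Ebound}
\end{equation}
A lower branch can therefore only exist if the free energy falls with it.

\section{Polaron energy}
\label{sec:EI}

We now calculate the energies in the interacting gas, starting with the peak position for $T\ll\mu_B$. We make the usual assumptions of Landau's theory. The system is Galilean invariant, phonons are the only gapless modes of the bath, and the polaron is a quasiparticle with dispersion $E_0(n)+p^2/2M^*$.

At long wavelengths, the bath is described by its phase $\theta$, through the velocity $\vv=\nabla\theta/M_B$ and the local chemical potential $\mu=\mu_B-\dot\theta-M_B\vv^2/2$. Galilean invariance then fixes the polaron's Lagrangian,
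\begin{equation}
\mathcal{L}=\frac{M_I}{2}\dot\vR^2+\frac{M^*-M_I}{2}(\dot\vR-\vv)^2-E_0(\mu)\,.
\end{equation}
The number of bosons in the dressing cloud is
\begin{equation}
\Delta N=-\frac{\partial E_0}{\partial\mu_B}=-\frac{nE_0'}{M_Bc^2}\,,
\end{equation}
where primes denote derivatives with respect to $n$.

We expand to second order in $\theta$ and in the displacement $\vR$, and drop total time derivatives. In particular, $-\Delta N\,\vR\cdot\nabla\dot\theta$ becomes $M_B\Delta N\,\dot\vR\cdot\vv$. With $M_d=M^*-M_I-M_B\Delta N$, this gives
\begin{equation}
\mathcal{L}=\frac{M^*}{2}\dot\vR^2-M_d\dot\vR\cdot\vv+\frac{M_d}{2}\vv^2+\frac12\frac{\partial\Delta N}{\partial\mu_B}\dot\theta^2\,.
\end{equation}
At zero momentum, $\dot\vR=M_d\vv/M^*$. The remaining quadratic form in $\vv$ and $\dot\theta$ is the phonon scattering amplitude found by Baym and Ebner for $^3$He in $^4$He~\cite{baym}.

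The energy shift at fixed $\mu_B$ is $-\langle\mathcal{L}\rangle$. Thermal phonons have $\langle\vv^2\rangle=u/nM_B$ and $\langle\dot\theta^2\rangle=uM_Bc^2/n$, with energy density
\begin{equation}
u=
\begin{cases}
\zeta(3)T^3/\pi c^2 & :d=2\\[3pt]
\pi^2T^4/30c^3 & :d=3
\end{cases}\,.
\end{equation}
The shift is therefore $-(u/2n)[n\Delta N'+M_d(1-M_d/M^*)/M_B]$. At fixed density, $\mu_B$ also rises by $u\Gamma/n$, where $\Gamma=nc'/c$, which adds $-\Delta N\,u\Gamma/n$. Since $n\Delta N'=(1-2\Gamma)\Delta N-n^2E_0''/M_Bc^2$, the parameter $\Gamma$ cancels, and
\begin{multline}
E_p(T)=E_0+\frac{u}{2n}\bigg[\frac{n^2E_0''}{M_Bc^2}-2\Delta N-\frac{M_I}{M_B}\\
+\frac{(M_I+M_B\Delta N)^2}{M_BM^*}\bigg]
\label{sec:EI;eq:Ep}
\end{multline}
to leading order in $T$, at any coupling. A $T^4$ phonon shift is also known for rotons~\cite{fak}.

Equation~(\ref{sec:EI;eq:Ep}) passes two checks. For weak coupling and equal masses in $d=3$, one has $\Delta N=-a/a_B$, where $a$ and $a_B$ are the bath-impurity and bath scattering lengths. The dominant shift is then $\pi^2a^2T^4/(60a_B^2nc^3)$, which is the perturbative result of Ref.~\cite{levinsen}. For an impurity with the same mass and interactions as the bosons, $E_0=\mu_B$, $\Delta N=-1$, and $M^*=M_B$. The shift then reduces to $u\Gamma/n$, that of the chemical potential, as symmetry requires.

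The same amplitude gives a scattering rate of order $T^{2d+1}$ by the golden rule. The interacting gas thus also has a single narrow line. For $d=2$ its singularity is softened by phase fluctuations~\cite{pastukhov}.

The phonon regime is, however, small. For the gas parameter $n^{1/3}a_B=3.5\times10^{-3}$ of Ref.~\cite{isaule}, $\mu_B$ is only about one per cent of the critical temperature $T_c$. We therefore turn to arbitrary $T/\mu_B$ in a dilute gas. Here strong coupling simplifies the problem, because the extended cloud makes the polaron heavy.

We assume that the few-body physics is confined to a core of radius $\ell$ and mass $M_0$, with no low-lying internal excitations. Modes with $k\ell\ll1$ then couple to the core through the local density. The coupling constant is $g=E_0'$, since a uniform change $\delta n$ must shift the energy by $E_0'\delta n$. It is finite at resonance. The expansion below is controlled by
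\begin{equation}
\varepsilon=\max\left\{k_T\ell\,,\ M_B|g|k_T^{d-2}\,,\ \frac{\bar M k_T^{4-d}}{nM_B^3g^2}\right\}\ll1\,,
\label{sec:EI;eq:eps}
\end{equation}
where $k_T=\max(M_Bc,\sqrt{M_BT})$ and $\bar M=\max(M_0,M_B)$.

At resonance in $d=3$, $E_0$ is of order $n^{2/3}/M_B$~\cite{ardila}. For $\ell\sim n^{-1/3}$ and $M_0\sim M_B$, all three entries are then of order $k_Tn^{-1/3}$. Equation~(\ref{sec:EI;eq:eps}) thus only asks for a dilute gas with $T\ll T_c$. For $d=2$ it requires $M_B|g|\ll1$ and $\mu_B,T\ll nM_Bg^2$, up to logarithms.

Integrating out the slow modes gives the action
\begin{multline}
\mathcal{S}=\int_0^\beta d\tau\,\frac{M_0}{2}\dot\vR^2-\frac{g^2}{2}\int_0^\beta d\tau\,d\tau'\int_\vk\chi(k,\tau-\tau')\\
\times e^{i\vk\cdot[\vR(\tau)-\vR(\tau')]}\,,
\label{sec:EI;eq:S}
\end{multline}
where $\chi(k,q_0)=2n\epsilon_k/(q_0^2+\omega_k^2)$ is the density response at the Matsubara frequencies $q_0=2\pi jT$. This is of the Fr\"ohlich form studied variationally in Ref.~\cite{tempere}, with the bare coupling replaced by $E_0'$.

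Under condition (\ref{sec:EI;eq:eps}), the polaron moves much less than a wavelength during one period of a slow mode (see the supplementary material). The exponential can then be expanded to second order, as in Brownian-motion models of trapped impurities~\cite{lampo}. Each Fourier component of $\vR$ acquires a stiffness $M(q_0)q_0^2$, with
\begin{equation}
M(q_0)=M_0+\frac{g^2}{d}\int_\vk\frac{2n\epsilon_kk^2}{\omega_k^2(\omega_k^2+q_0^2)}\,.
\label{sec:EI;eq:M}
\end{equation}
The second term dominates at thermal frequencies. Hence $M(q_0)=M^*\mathcal{M}_d(x)$, where $x=|q_0|/\mu_B$. The static mass, which for $d=3$ is the induced mass of Ref.~\cite{astra}, is
\begin{equation}
M^*=
\begin{cases}
g^2nM_B/2\pi c^2 & :d=2\\[3pt]
g^2nM_B^2/3\pi c & :d=3
\end{cases}\,,
\end{equation}
and its frequency dependence is given by
\begin{align}
\mathcal{M}_2&=\frac{4}{x^2}\ln\frac2x+\left(2-\frac{4}{x^2}\right)\frac{\arcosh(1/x)}{\sqrt{1-x^2}}\,,\nonumber\\
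\mathcal{M}_3&=\frac{2(y^2+2y-1)}{y(1+y)^2}\,,\qquad y=\sqrt{1+x}\,.
\label{sec:EI;eq:Md}
\end{align}

Up to a constant, the Gaussian integral over $\vR$ gives
\begin{equation}
\Delta F=d\,T\sum_{j\geq1}\varphi(2\pi jT)-\frac d2T\ln\frac{M_0}{M_I}\,,
\end{equation}
where $\varphi=\ln(M/M_0)$. By Eq.~(\ref{sec:EI;eq:M}), $\varphi$ is analytic for $\text{Re}\,q_0>0$. The Abel-Plana formula then yields
\begin{multline}
T\sum_{j\geq1}\varphi(2\pi jT)=\int_0^\infty\frac{dq_0}{2\pi}\varphi(q_0)-\frac T2\varphi(0)\\
+\frac1\pi\int_0^\infty d\omega\,f(\omega)\,\text{Im}\,\varphi(0^+-i\omega)\,.
\end{multline}
The first term is independent of $T$ and belongs to $E_0$. The last one involves only the phase
\begin{equation}
\delta_d(\omega)=\arg\mathcal{M}_d(0^+-i\omega/\mu_B)\geq0\,,
\end{equation}
in which $g$ has cancelled. Using $\partial_\beta(\beta f)=\partial_\omega(\omega f)$, we arrive at
\begin{align}
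\Delta F&=E_0-\frac d2T\ln\frac{M^*}{M_I}+\frac d\pi\int_0^\infty d\omega\,f(\omega)\,\delta_d(\omega)\,,\label{sec:EI;eq:DF}\\
\Delta E&=E_0+\frac d\pi\int_0^\infty d\omega\,\delta_d(\omega)\,\frac{\partial[\omega f(\omega)]}{\partial\omega}\,,\label{sec:EI;eq:DE}
\end{align}
with errors of order $\varepsilon T$, up to logarithms.

These expressions have the form known for linearly damped quantum particles~\cite{ford,spreng}. Here, however, the damping kernel is not a model input, and it contains no parameter other than $\mu_B$. Therefore, $(\Delta E-E_0)/\mu_B$ is a universal function of $T/\mu_B$. It does not depend on the scattering length, on the impurity's mass, or on three-body physics, all of which only affect $E_0$ and the range of validity. Because $\omega f(\omega)$ decreases with $\omega$, this function is negative.

For $\omega\ll\mu_B$, Eq.~(\ref{sec:EI;eq:Md}) gives $\delta_2\simeq\pi\omega^2/4\mu_B^2$ and $\delta_3\simeq\omega^3/4\mu_B^3$. At low temperatures, the logarithm in Eq.~(\ref{sec:EI;eq:DF}) describes a free particle of mass $M^*$, and the integral is the shift of its energy,
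\begin{equation}
E_p(T)-E_0=
\begin{cases}
\zeta(3)T^3/\mu_B^2 & :d=2\\[3pt]
\pi^3T^4/20\mu_B^3 & :d=3
\end{cases}\,.
\label{sec:EI;eq:low}
\end{equation}
The same values follow from Eq.~(\ref{sec:EI;eq:Ep}), which for $\varepsilon\ll1$ is dominated by $uM_B\Delta N^2/2nM^*$. This agreement between two separate derivations checks both of them.

For $\omega\gg\mu_B$, one has $\mathcal{M}_2\simeq\pi/x$ and $\mathcal{M}_3\simeq2/\sqrt x$, so that $\delta_2\to\pi/2$ and $\delta_3\to\pi/4$. Since $\omega f$ falls from $T$ to zero, Eq.~(\ref{sec:EI;eq:DE}) gives for $T\gg\mu_B$
\begin{equation}
\Delta E-E_0\simeq
\begin{cases}
-T & :d=2\\[3pt]
-3T/4 & :d=3
\end{cases}\,.
\label{sec:EI;eq:high}
\end{equation}

The sign of the thermal shift therefore depends on which energy is measured. The peak (\ref{sec:EI;eq:low}) moves up in the phonon regime. The energy $\Delta E$ moves down, and does so linearly above that regime. Finally, the total energy needed to add the impurity, $\Delta E+dT/2$, rises as $3T/4$ for $d=3$ and has no linear term for $d=2$ at this order. These distinctions should be kept in mind when comparing spectral calculations~\cite{guenther,isaule} with MC simulations~\cite{pascual}.

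Equation~(\ref{sec:EI;eq:DF}) also extends the exclusion of a lower branch beyond the phonon regime. For $d=3$ and $T\gg\mu_B$, its integral equals $(3/4)T\ln(T/\mu_B)+O(T)$. Together with Eq.~(\ref{sec:qp;eq:Ebound}), any branch of weight $Z'$ must then satisfy
\begin{equation}
E'\geq E_0-\frac34T\ln\frac{T^*}{T}-T\ln\frac1{Z'}-O(T)\,,
\end{equation}
where $T^*=\mu_B(M^*/M_I)^2$ is of order $T_c$ at resonance. For $T\ll T_c$, this forbids a branch of finite weight at a distance of order $|E_0|(T/T_c)^{3/4}$ below the ground state, which is where the extended ladder approximation places it~\cite{guenther}. It does not restrict the thermal broadening of excited features above $E_0$.

\section{Conclusions}

This work has examined the finite-temperature Bose polaron in two and three dimensions without truncating its dressing cloud. In a gas of Bogoliubov phonons, the ground-state quasiparticle has been proved to keep its whole weight within $o(T)$ of $E_0$, so it does not split into the predicted branches as $T\to0$. In the interacting gas, the free energy has been proved to set an exponential spectral edge. Effective theory then gives the leading shift of the peak at any coupling, and a universal thermal energy for strongly dressed polarons.

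Several questions remain open. The line shape above the phonon regime has only been bounded, and the region near the superfluid transition has not been solved. In addition, $\varepsilon$ is not very small for current experimental gas parameters, so the first correction to Eq.~(\ref{sec:EI;eq:DE}) is needed for a precise comparison. The universal slopes could be tested with MC simulations of more dilute gases, or by extracting $\Delta F$ from injection and ejection spectra~\cite{liu}. Equations~(\ref{sec:qp;eq:main}), (\ref{sec:qp;eq:edge}), and (\ref{sec:EI;eq:Ep}) also provide benchmarks for future frequency-dependent FRG calculations.

\section{Supplementary material}

\subsection{Frequency-dependent mass}

Let $\kappa=2M_Bc$ and $w=2M_B|q_0|=\kappa^2x/2$. Equation~(\ref{sec:EI;eq:M}) becomes
\begin{equation}
M-M_0=\frac{16g^2nM_B^3}{d}\int_\vk\frac{k^2}{(k^2+\kappa^2)(k^4+\kappa^2k^2+w^2)}\,.
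\end{equation}
The integral converges, so the restriction $k\ell\ll1$ can be lifted at leading order. For $d=3$ we use
\begin{equation}
\int_0^\infty\frac{k^4\,dk}{\prod_{i=1}^3(k^2+k_i^2)}=\frac\pi2\,\frac{k_1k_2+k_2k_3+k_3k_1}{\prod_{i<j}(k_i+k_j)}\,,
\end{equation}
with $k_1=\kappa$, $k_2k_3=w$, and $k_2+k_3=\kappa y$. The result is $\pi\mathcal{M}_3/4\kappa$. For $d=2$, the substitution $s=k^2/\kappa^2$ gives
\begin{equation}
\mathcal{M}_2=\int_0^\infty\frac{s\,ds}{(s+1)(s^2+s+x^2/4)}\,,
\end{equation}
and partial fractions lead to Eq.~(\ref{sec:EI;eq:Md}). At small $x$,
\begin{align}
\mathcal{M}_2&=1-\frac{x^2}{2}\ln\frac2x+\frac{3x^2}{8}+\dots\,,\nonumber\\
\mathcal{M}_3&=1-\frac{3x^2}{16}+\frac{x^3}{4}+\dots\,.
\end{align}
Setting $x=-i\omega/\mu_B$ gives the low-frequency phases quoted in the main text.

\subsection{Neglected terms}

Corrections are estimated here by power counting, ignoring logarithms. The three entries of Eq.~(\ref{sec:EI;eq:eps}) are denoted by $\varepsilon_1$, $\varepsilon_2$, and $\varepsilon_3$. We take $T\gtrsim\mu_B$, so that $T\sim k_T^2/M_B$. At lower temperatures, the thermal corrections are either relative corrections to $M^*$ of the same size, or carry higher powers of $T$.

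\emph{Core size.} Gradient couplings, and the contribution of modes with $k\ell\gtrsim1$, change $M(q_0)$ by a relative amount of at most $\varepsilon_1$.

\emph{Non-linear couplings.} The relative density modulation at a distance $1/k_T$ from the core is $\delta n/n\sim M_B|g|k_T^{d-2}=\varepsilon_2$, which justifies linear response. Two-boson vertices such as $E_0''\delta n^2/2$, with $nE_0''\sim g$, contribute $|g|k_T^d\sim\varepsilon_2T$ to the free energy.

\emph{Recoil.} At thermal frequencies, Eq.~(\ref{sec:EI;eq:M}) gives $M\sim g^2nM_B^3k_T^{d-4}$. Neglecting $M_0$ is thus an error of order $\varepsilon_3$. The mean-square displacement over a time $1/T$ is of order $1/MT$. Each further pair of powers in the exponential of Eq.~(\ref{sec:EI;eq:S}) therefore costs $k_T^2/MT\sim M_B/M\lesssim\varepsilon_3$. This is what makes the Gaussian expansion self-consistent.

\emph{Bath interactions.} The thermal depletion and the loop corrections to $\chi$ have relative size $k_T^d/n\lesssim\varepsilon_2^2\varepsilon_3$. They multiply the static energy of the slow part of the cloud, which is of order $g^2nM_Bk_T^{d-2}$, and so contribute $\varepsilon_2^2T$.

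Every neglected term is thus at most of order $\varepsilon T$, whereas the terms kept in Eqs.~(\ref{sec:EI;eq:DF}) and (\ref{sec:EI;eq:DE}) are of order $T$ for $T\gtrsim\mu_B$.

\end{document}
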